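\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{q}{Question}
\newtheorem{p}{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand\V{\mathcal{V}}
\newcommand\Q{\mathbb{Q}}

\title{Vertex numbers of generic transportation polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which integers occur as the number of vertices of a generic $p\times q$ transportation polytope, a problem posed by De Loera and Kim. The largest such number, $M(p,q)$, is classical, and all of them are known to be divisible by $\gcd(p,q)$. We show that for every fixed $p$, divisibility is asymptotically the only restriction: if $q$ is large, then every multiple of $\gcd(p,q)$ between a fixed power of $q$ and $(1-q^{-1/4})M(p,q)$ occurs. For $p\ge3$ this run cannot reach the maximum, below which there is a gap of exponential length. The proofs place the margins where many walls of the resonance arrangement meet, and then cross these walls independently.
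\end{abstract}

\maketitle

\section{Introduction}

For $2\le p\le q$, three general facts restrict the number of vertices of a generic $p\times q$ transportation polytope:
\begin{enumerate}
\item it is at least $q^{p-1}$,
\item it is largest when the margins are nearly uniform, and
\item it is divisible by $\gcd(p,q)$.
\end{enumerate}
These leave exponentially many candidates, and the ones that occur have been listed only for small $p$ and $q$. Our aim is to show that, for any fixed number of rows, almost all of the candidates occur, in one unbroken run.

\subsection{Transportation polytopes}

Let $a_1,\dots,a_p$ and $b_1,\dots,b_q$ be positive reals with the same sum. The \emph{transportation polytope} with these margins consists of the nonnegative $p\times q$ matrices with row sums $a_i$ and column sums $b_j$. It is \emph{generic}, or \emph{nondegenerate}, if no nonempty proper subset of the $a_i$ has the same sum as a subset of the $b_j$. See \cite{DK,YKK} for surveys. We write $\V(p,q)$ for the set of vertex numbers of generic $p\times q$ transportation polytopes, and $M(p,q)$ for its largest element.

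\subsection{Extreme values}

The smallest element of $\V(p,q)$ is $q^{p-1}$ when $p\le q$; see \cite{KW}. Klee and Witzgall \cite{KW} counted the vertices for uniform margins when $q\equiv\pm1 \pmod p$, and conjectured that uniform margins give the maximum for coprime $p$ and $q$. Bolker \cite{Bolker} proved this by following the number of vertices as the margins move. For fixed $p$, the maximum has order $p^qq^{(p-1)/2}$. When $p=2$ the polytope is a hyperplane section of a box, and $M(2,q)=\lceil q/2\rceil\binom{q}{\lfloor q/2\rfloor}$ is O'Neil's bound on the number of edges of a cube cut by a hyperplane \cite{ONeil}.

\subsection{Intermediate values}

Much less is known between the extremes. Some gaps next to the extreme values are described in \cite{YKK}. De Loera, Kim, Onn, and Santos \cite{DKOS} computed $\V(p,q)$ in small cases, some of which appear in Table \ref{tab:data}, and proved that its elements are divisible by $\gcd(p,q)$. De Loera and Kim \cite{DK} list the general question as an open problem.

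\begin{q}\label{q:main}
Which integers belong to $\V(p,q)$? Are there gaps, or do the values fill out an interval?
\end{q}

\begin{table}[ht]
\begin{tabular}{|c|c|l|}\hline
$p\times q$ & $\gcd(p,q)$ & $\V(p,q)$\\ \hline\hline
$2\times3$ & 1 & $3,4,5,6$\\
$2\times4$ & 2 & $4,6,8,10,12$\\
$2\times5$ & 1 & $5,8,11,12$, and $14,15,\dots,30$\\
$3\times3$ & 3 & $9,12,15,18$\\ \hline
\end{tabular}
\medskip
\caption{Vertex numbers in small cases, from \cite{DKOS}.}\label{tab:data}
\end{table}

\subsection{Results and questions}

Our main result answers Question \ref{q:main} asymptotically for every fixed number of rows.

\begin{thm}\label{thm:main}
For each $p\ge2$ there is a constant $C$ such that, for all sufficiently large $q$, an integer $Y$ with
\[
 q^C\le Y\le (1-q^{-1/4})\,M(p,q)
\]
belongs to $\V(p,q)$ if and only if it is divisible by $\gcd(p,q)$. In particular,
\[
 |\V(p,q)|\sim \frac{M(p,q)}{\gcd(p,q)}\qquad\text{as } q\to\infty .
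\]
\end{thm}

A polynomial cutoff is needed at the lower end because the minimum is $q^{p-1}$. A cutoff is needed at the upper end as well.

\begin{thm}\label{thm:gap}
For each $p\ge3$ and all sufficiently large $q$, no element of $\V(p,q)$ lies strictly between $M(p,q)-3^{q/p}$ and $M(p,q)$.
\end{thm}

Theorem \ref{thm:gap} also shows where the difficulty lies. When $p\ge3$ and the margins are nearly uniform, the vertex number moves in exponentially long steps. To obtain consecutive values there, we have to make such steps cancel almost exactly.

We do not list the values in the two end ranges that Theorem \ref{thm:main} omits, and our estimates require $p$ to be fixed. This leaves the following problem.

\begin{p}
Is $|\V(p,q)|\sim M(p,q)/\gcd(p,q)$ when $p$ and $q$ grow together, for instance when $p=q$?
\end{p}

\begin{remark}[Conventions]
Throughout, $g=\gcd(p,q)$. In asymptotic statements $p$ is fixed, $q$ is sufficiently large, and implied constants depend only on $p$.
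\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:walls} describes vertices by trees, recalls how their number changes across a wall, and proves Theorem \ref{thm:gap}. Section \ref{sec:two} proves Theorem \ref{thm:main} for $p=2$. For $p\ge3$ we use two constructions with overlapping ranges. Section \ref{sec:lower} produces the values up to $p^{q-q^{1/4}}$, and Section \ref{sec:upper} produces the rest.

\section{Trees, chambers, and walls}\label{sec:walls}

Apart from the proof of Theorem \ref{thm:gap}, the material in this section is known. We include short proofs of the forms that we need.

\subsection{Feasible trees}

\begin{defn}[Systems]
A \textbf{system} $z$ is a set of rows and columns, together called \textbf{nodes}, with positive \textbf{sizes} $a_i$ and $b_j$ satisfying the \textbf{balance equation} $\sum a_i=\sum b_j$. If a set $S$ of nodes has rows $I$ and columns $J$, its \textbf{weight} is
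\[
 w_z(S)=a_I-b_J=\sum_{i\in I}a_i-\sum_{j\in J}b_j .
\]
The system is \textbf{generic} if every nonempty proper set of nodes has nonzero weight. In that case $v(z)$ denotes the number of vertices of its transportation polytope.
\end{defn}

Complementary sets $S$ and $S^c$ have opposite weights. If $S\neq\emptyset$ has weight zero, then the restriction $z|S$ is again a system. A system with one row is generic and has $v=1$.

The vertices of a generic transportation polytope are its points supported on spanning trees of the complete bipartite graph on rows and columns \cite{KW}. On a given tree $T$ the margins force the entry in position $ij$ to be the weight of the component of $T-ij$ that contains row $i$. We call $T$ \emph{feasible} if all these weights are positive. Thus $v(z)$ counts feasible trees, and it depends only on the signs of the weights.

The hyperplanes $w_z(S)=0$ form the \emph{resonance arrangement}. Gutekunst, M\'esz\'aros, and Petersen \cite{GMP} label its chambers by collections of trees in this way. We only use that $v$ is constant on each chamber.

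Below, a \emph{leaf} always means a column of degree one. A tree with $h$ rows has at most $h-1$ columns that are not leaves.

\begin{obs}\label{obs:basic}
Let $z$ be a generic system with $h$ rows and $n$ columns.
\begin{enumerate}
\item We have $v(z)\le h^{n-1}n^{h-1}$.
\item If no row has more than $r$ leaves in any feasible tree, then $v(z)\ge n!/(r!)^h$.
\item Adding $\ell$ sufficiently small columns, and enlarging a row to restore balance, multiplies $v$ by $h^\ell$. Likewise, adding $\ell$ sufficiently small rows multiplies $v$ by $n^\ell$.
\end{enumerate}
\end{obs}

\begin{proof}
The bound in (1) is the number of spanning trees of $K_{h,n}$.

For (2) we use the northwest corner rule. Divide an interval into pieces of lengths $a_1,\dots,a_h$ in this order, and also into pieces of lengths $b_j$ in any order. The lengths of the overlaps form a vertex. The ordering of the columns can be recovered from this vertex together with the order of the leaves at each row.

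For (3), an edge at a new column carries a very small entry, so it cannot separate two old nodes. Hence the new columns are leaves. They may be attached arbitrarily to any feasible tree of $z$. The argument for rows is the same.
\end{proof}

\subsection{Crossing a wall}

In a system with $h$ rows and $n$ columns, define for a set $S$ with rows $I$ and columns $J$
\[
 \kappa(S)=|I|\,n-h\,|J| .
\]
The next lemma underlies the arguments of \cite{Bolker} and \cite{DKOS}.

\begin{lem}\label{lem:wall}
Let $z$ and $z'$ be generic systems on the same nodes. Then
\begin{equation}\label{eq:wall}
 v(z')-v(z)=\sum_{S:\ w_z(S)<0<w_{z'}(S)}\kappa(S)\,v(y_S|S)\,v(y_S|S^c).
\end{equation}
Here $y_S$ is a system whose only nonempty proper sets of weight zero are $S$ and $S^c$. It can be taken as close as we like to the point of the segment $[z,z']$ where $S$ has weight zero.
\end{lem}

\begin{proof}
After moving $z$ and $z'$ slightly, the segment meets the hyperplanes one at a time. Consider the crossing at $y=y_S$. Both $y|S$ and $y|S^c$ are generic. A tree changes its status exactly when it consists of a feasible tree of $y|S$, a feasible tree of $y|S^c$, and one edge between them. It becomes feasible if the row of this edge lies in $S$, and it stops being feasible otherwise. The numbers of edges of the two kinds differ by
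\[
 |I|(n-|J|)-(h-|I|)|J|=\kappa(S). \qedhere
\]
\end{proof}

We call the term of \eqref{eq:wall} indexed by $S$ the \emph{jump} at $S$. In a $p\times q$ system every jump is a multiple of $g$. A system with $p-1$ very small rows has $v=q^{p-1}$, so we recover the theorem of \cite{DKOS} that $g$ divides every element of $\V(p,q)$. It remains to prove the ``if'' direction of Theorem \ref{thm:main}.

\subsection{The central system}

The \emph{central} $h\times n$ system has $a_i=n/h$ and $b_j=1$. Its weights are $\kappa(S)/h$. Let $z^\circ$ be a generic system very close to it, so that $w_{z^\circ}(S)>0$ implies $\kappa(S)\ge0$. With $z'=z^\circ$, all terms of \eqref{eq:wall} are nonnegative. This gives Bolker's theorem $v(z^\circ)=M(h,n)$.

\begin{lem}\label{lem:max}
For fixed $h$, the number $M(h,n)$ is bounded above and below by positive constant multiples of $h^nn^{(h-1)/2}$.
\end{lem}

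\begin{proof}
In a feasible tree of $z^\circ$, row $i$ has $\ell_i=n/h+O(1)$ leaves. There are $O(n^{h-1})$ choices for the other columns and their neighbors, and then $O(h^nn^{-(h-1)/2})$ ways to attach the leaves. For the lower bound, let $n$ be large. Every northwest corner vertex then has $\sum\ell_i=n-h+1$, and it arises from $\prod\ell_i!$ of the $n!$ orderings. Stirling's formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Suppose $v(z)<M(p,q)$. Move from $z$ to $z^\circ$ as in the proof of Lemma \ref{lem:wall}. All jumps are nonnegative. Let the last positive jump occur at the system $y$ and the set $S$. No set with $\kappa>0$ has negative weight at $y$, since it would give a later positive jump. By complementation, no set with $\kappa<0$ has positive weight at $y$.

As $p\ge3$, one of $y|S$ and $y|S^c$ has $h\ge2$ rows. Say it has $n$ columns. Adding a column from the other part gives a set of negative weight, so $n+1\ge hq/p$. In a feasible tree of this part, a row together with its leaves has positive weight, so it has at most $q/p$ leaves. By Observation \ref{obs:basic}(2), the jump is at least
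\[
 \frac{n!}{(\lfloor q/p\rfloor!)^h}\ge h^{hq/p}q^{-O(1)}\ge 3^{q/p}. \qedhere
\]
\end{proof}

\section{Two rows}\label{sec:two}

When $p=2$, both parts of every wall have one row. Raising $a_1$ from a very small value, Lemma \ref{lem:wall} gives
\begin{equation}\label{eq:two}
 v=\sum_{J:\ b_J<a_1}(q-2|J|).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} for $p=2$]
Take $n=q-1$ columns with sizes very close to $1$ and distinct subset sums. List their subsets by increasing sum, and call the subsets of cardinality $t$ \emph{level} $t$. The levels appear in increasing order. By choosing $a_1$ and the size of the last column, we can make the sets in \eqref{eq:two} that omit the last column any nonempty initial segment of the list. At the same time, the sets that contain it can be made to correspond to any initial segment that is no longer than the first.

Let $4\le t\le T=\lfloor q/2\rfloor-2$. If both segments end in level $t$, we obtain the values
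\[
 u_t+(q-2t)s+(q-2t-2)s',\qquad 0\le s'\le s\le\tbinom nt,
\]
which run from $u_t=2t\binom nt$ to $u_{t+1}$. If they end in levels $t$ and $t-2$, we obtain
\[
 u'_t+(q-2t)s+(q-2t+2)s',\qquad 0\le s\le\tbinom nt,\quad 0\le s'\le\tbinom n{t-2},
\]
which run from $u'_t$ to $u'_{t+1}$, where
\[
 u_t-u'_t=(q-2t+2)\tbinom n{t-2}+(q-2t)\tbinom n{t-1},
 \qquad
 u'_{t+1}-u_t=\frac{(q-2t)^2}{q-t}\tbinom nt .
\]

In both families the two coefficients lie in $[1,q]$ and have greatest common divisor $g$. So if a multiple of $g$ is the value at a real point $(s,s')$, it is also the value at an integer point within $q$ in each coordinate. Apply this to the real points for which such a move stays in the allowed region. It follows that each family contains every multiple of $g$ in its range at distance at least $4q^2$ from both ends.

Both $u_t-u'_t$ and $u'_{t+1}-u_t$ are at least of order $q^3$. Hence the second family supplies the values near $u_t$ that the first may miss, and every multiple of $g$ in $[u_4,u_T]$ occurs. Finally, $u_4=O(q^4)$ and $u_T=(1-O(1/q))M(2,q)$.
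\end{proof}

\section{The lower range}\label{sec:lower}

From now on $p\ge3$. In this section we use systems in which many columns contribute to $v$ additively.

\begin{prop}\label{prop:lower}
There is a constant $C$ such that $\V(p,q)$ contains every multiple of $g$ between $q^C$ and $p^{q-q^{1/4}}$.
\end{prop}

\subsection{Selectors}

Fix an integer $\ell$ with $C_1\log q\le \ell\le q-q^{1/4}$, where $C_1$ is a large constant, and put $n=q-\ell$. We take the following nodes.
\begin{itemize}
\item Row $1$ has size $1$, and rows $2,\dots,p-1$ are very small.
\item There are $\ell$ \emph{light} columns of nearly equal sizes. Their total is much smaller than each row.
\item There are $n$ further columns, the \emph{selectors}, with variable sizes $x_1,\dots,x_n$ in $[2/3,2]$.
\item Row $p$ has the size required for balance.
\end{itemize}
The sizes of the first $p-1$ rows and the light columns are fixed and linearly independent over $\Q$. When all selectors have size $2$, Observation \ref{obs:basic}(3) shows that the vertex number is
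\[
 v_\ell=p^\ell n^{p-1}.
\]

\begin{lem}\label{lem:additive}
There is a step function $\varphi$ on $[2/3,2]$ such that every generic system of this form has $v=v_\ell+\varphi(x_1)+\dots+\varphi(x_n)$. It has the following properties.
\begin{enumerate}
\item We have $\varphi(2)=0$ and $\varphi(2/3)\ge v_\ell/2$.
\item Every jump of $\varphi$ is a multiple of $g$ of absolute value at most $q^{O(1)}(p-1)^\ell$.
\item As $x$ decreases from $2$, the first jumps of $\varphi$ come in levels $i=0,1,\dots,\ell$. Level $i$ consists of $\binom \ell i$ jumps equal to
\[
 \omega_i=(p-1)^i\big((p-1)q-p(i+1)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a nonempty set of weight zero that omits row $p$. It must consist of exactly one selector, a set $I$ of rows containing row $1$, and a set $K$ of light columns. The selector then has size $a_I-b_K$, and these numbers are distinct. Put $h=|I|$. By Observation \ref{obs:basic}(3), the two parts have vertex numbers $h^{|K|}$ and $(p-h)^{\ell-|K|}(n-1)^{p-h-1}$, whatever the sizes of the other selectors. Moving the selectors one at a time, Lemma \ref{lem:wall} gives the additive formula and (2).

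The largest values of $a_I-b_K$ have $h=p-1$, and among these $|K|$ increases as the value decreases. This gives (3).

For (1), let one selector have size $2/3$ and the others size $2$. Without the small rows and light columns, \eqref{eq:two} gives $2n-2$ vertices. Hence $\varphi(2/3)=p^\ell n^{p-2}(n-2)$.
\end{proof}

\subsection{Approximating a target}

\begin{lem}\label{lem:greedy}
There is a constant $c$, independent of $C_1$, with the following property. For any $R\in[0,2pv_\ell]$, some sum of $O(\log q)$ values of $\varphi$ lies in $[R-q^c,R]$.
\end{lem}

\begin{proof}
After subtracting $\varphi(2/3)$ at most $4p$ times, we may assume $R<\varphi(2/3)$. Decrease $x$ from $2$, and stop just before $\varphi(x)$ first exceeds $R$. The remainder $R'=R-\varphi(x)$ is nonnegative and smaller than the next jump. We claim that
\begin{equation}\label{eq:contract}
 R'\le q^{O(1)}(R+1)^{\rho},\qquad\text{where } \rho=\frac{\log(p-1)}{\log p}<1 .
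\end{equation}

Let $i_0=\lfloor(1-1/p)\ell\rfloor-2$. For $i\le i_0$ we have $\omega_i\ge(p-1)^i$ and $\binom \ell i\ge(p/(p-1))^i$, so the jumps of level $i$ add up to at least $p^i$. If the next jump is in level $i\le i_0$, then $R+1\ge p^{i-1}$ and the jump is at most $pq(p-1)^i$. This gives \eqref{eq:contract}.

Otherwise we have passed all of level $i_0$. As $i_0$ is within $O(1)$ of the index of the largest term in $\sum_i\binom\ell i(p-1)^i=p^\ell$, we get $R\ge p^\ell/q^2$. Now \eqref{eq:contract} follows from Lemma \ref{lem:additive}(2).

Initially $\log(R+1)=O(q)$. So $O(\log q)$ rounds of \eqref{eq:contract} reduce the remainder to $q^{O(1)}$.
\end{proof}

\subsection{Hitting the target}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We first express the remainder in terms of the $\omega_i$. We have
\[
 \gcd\big(\omega_0,\,p(p-1)\big)=g
 \qquad\text{and}\qquad
 (p-1)\omega_i-\omega_{i+1}=p(p-1)^{i+1}.
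\]
By the first identity, a multiple of $g$ in $[0,q^c]$ equals $e\omega_0+p(p-1)F$ with $0\le e<p(p-1)$ and $|F|<q^{c+2}$. Expand $|F|$ in base $p-1$ and use the second identity. The multiple then takes the form
\begin{equation}\label{eq:digits}
 \sum_{i=0}^{i_1}e_i\omega_i,\qquad |e_i|\le2p^2,\qquad i_1=\lceil(c+2)\log_2q\rceil .
\end{equation}

For each $i\le i_1$ reserve $4p^2$ selectors. Put half of them just before the first jump of level $i$, and half just after it. Let $\Omega$ be the total contribution of the reserved selectors. By switching some of them, we can add any number of the form \eqref{eq:digits} to $\Omega$. If $C_1$ is large, then
\[
 0\le\Omega\le q^{O(1)}\sum_{i\le i_1}\binom\ell i
 \le q^{O(1)}\,2^{i_1}(3/2)^\ell\le v_\ell .
\]

Now let $Y\in[2v_\ell,2pv_\ell]$ be a multiple of $g$. Apply Lemma \ref{lem:greedy} to $R=Y-v_\ell-\Omega$, and absorb the remainder with the reserved selectors. This uses $O(\log q)$ of the $n\ge q^{1/4}$ selectors. Giving size $2$ to all the others, we obtain $Y\in\V(p,q)$.

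Since $v_{\ell+1}\le pv_\ell$, the intervals $[2v_\ell,2pv_\ell]$ leave no holes. The first one starts at $q^{O(1)}$, and the last one ends beyond $p^{q-q^{1/4}}$.
\end{proof}

\section{The upper range}\label{sec:upper}

The next proposition overlaps Proposition \ref{prop:lower} for large $q$, so it completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:upper}
The set $\V(p,q)$ contains every multiple of $g$ between $p^qe^{-q^{1/3}}$ and $(1-q^{-1/4})M(p,q)$.
\end{prop}

We will build a segment of degenerate systems. Near a typical point of the segment, a bounded number of families of walls can be crossed independently. Their jumps are chosen so that the resulting values fill a long window. As we move along the segment, the window shifts by steps shorter than its length.

The parameters of the construction are
\[
 \Delta=\lceil(\log q)^2\rceil,\qquad L=\lceil q^{2/3}\rceil,\qquad
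 k=\Big\lfloor\frac{q+(2\Delta-1)L+\Delta}{p}\Big\rfloor,\qquad
 m=\Big\lfloor\frac q{2p}\Big\rfloor .
\]
Note that $k\sim q/p$. We also put $B=\binom{2m}m$ and $H=(p-1)^{(p-1)k}$.

\subsection{Probes}

Fix row sizes $a_1,\dots,a_{p-1}\in(k+1,k+2)$ that, together with $1$, are linearly independent over $\Q$. An \emph{ordinary} column is one with size in $(1,1+\eta)$. Here $0<\eta<1/q$ is small in terms of $q$ and the $a_i$, as specified in the proof of Lemma \ref{lem:scales}.

Fix disjoint sets $N_1,\dots,N_{p-1}$ of $k$ ordinary columns each. We give $m$ of the columns in $N_1$ a common size $\gamma$. We choose $\gamma$, the other column sizes, and the $a_i$ to be linearly independent over $\Q$. Observe that $0<a_i-b_{N_i}<2$.

\begin{defn}[Probes]
Let $1\le h\le p-1$ and $1\le\tau\le2p+1$. A \textbf{probe of type} $(h,\tau)$ is a generic system consisting of rows $1,\dots,h$, the columns in $N_1\cup\dots\cup N_h$, and $\tau$ further columns called \textbf{controls}.
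\end{defn}

Probes of the same type differ only in the sizes of their controls, and these sizes are less than $2p$. If a probe $\theta$ of type $(p-1,\tau)$ is part of a $p\times q$ system, its complement has one row and $q-(p-1)k-\tau$ columns. The jump at that complement is
\begin{equation}\label{eq:jump}
 \omega(\theta)=\lambda_\tau\, v(\theta),\qquad\text{where }
 \lambda_\tau=q-p\big(q-(p-1)k-\tau\big).
\end{equation}
The number $\lambda_\tau$ is a positive multiple of $g$, and $\lambda_\tau=O(q)$.

\begin{lem}\label{lem:window}
There are $r=O(1)$ probes $\theta_1,\dots,\theta_r$, each with $p-1$ rows, and a number $W\ge4^mHq^{-O(1)}$, such that every multiple of $g$ in $[-W,W]$ equals $\sum_\nu s_\nu\,\omega(\theta_\nu)$ for some integers with $|s_\nu|\le B/2$.
\end{lem}

We prove this lemma in Section \ref{sec:window}, after seeing how it is used.

\subsection{A segment of degenerate systems}

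We form a $p\times q$ system with rows $1,\dots,p-1$ as above and the following columns:
\begin{itemize}
\item the columns in $N_1\cup\dots\cup N_{p-1}$;
\item $m$ more columns of size $\gamma$, so that the set $G$ of columns of this size has $2m$ elements;
\item the controls of $\theta_1,\dots,\theta_r$, with a separate set of columns for each probe;
\item $L$ \emph{heavy} columns, with variable sizes $x_1,\dots,x_L$;
\item enough further ordinary columns to bring the number to $q$.
\end{itemize}
Row $p$ always takes the size required for balance.

Vertex numbers are locally constant, so we may move the controls of each probe slightly, keeping their sum fixed. We may therefore assume that the balance equations of the $r$ probes span all rational linear relations among $a_1,\dots,a_{p-1}$, $\gamma$, the other ordinary sizes, and the sizes of the controls.

Let $S$ be a nonempty set that omits row $p$. Suppose first that $S$ has weight zero and contains no heavy column. Its weight is then a combination of the balance equations. Looking at the controls shows that each coefficient is $0$ or $1$, and looking at $a_1$ shows that only one coefficient is $1$. Thus $S$ is one of the $B$ \emph{copies} of some $\theta_\nu$, obtained by replacing its columns of size $\gamma$ with any $m$ columns of $G$.

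If $S$ contains a heavy column, then the equation $w(S)=0$ defines an affine hyperplane in the space of the $x_j$. Let $x$ run along a segment from a point of $(\Delta,\Delta+1/q)^L$ to a point of $(2\Delta,2\Delta+1/q)^L$. Choose the segment so that it meets distinct hyperplanes at distinct points, none of them endpoints. We call these points \emph{events}.

\begin{lem}\label{lem:local}
To each point $x$ of the segment that is not an event we can assign a number $v_x$, constant between events, such that generic systems arbitrarily close to $x$ attain all the values
\[
 v_x+\sum_{\nu}s_\nu\,\omega(\theta_\nu),\qquad s_\nu\in\{0,1,\dots,B\}.
\]
\end{lem}

\begin{proof}
Change the size of each column $j\in G$ by a tiny amount $\varepsilon_j$, where the $\varepsilon_j$ have distinct subset sums. Change one control of each $\theta_\nu$ by a tiny amount $\delta_\nu$. The copy of $\theta_\nu$ that uses $K\subseteq G$ now has weight $-\delta_\nu-\sum_{j\in K}\varepsilon_j$, and all nonzero weights keep their signs. We can choose $\delta_\nu$ so that exactly $s_\nu$ copies of $\theta_\nu$ have negative weight and the rest have positive weight.

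Let $v_x$ be the vertex number of the chamber in which all $s_\nu$ are zero. The formula follows from Lemma \ref{lem:wall} and \eqref{eq:jump}, because each probe is generic.
\end{proof}

\begin{lem}\label{lem:events}
At an event, $v_x$ changes by less than $W$.
\end{lem}

\begin{proof}
Consider the sets that omit row $p$ and change sign at a given event. They contain the same heavy columns. As linear forms in the remaining sizes, their weights differ by combinations of the balance equations with coefficients in $\{0,\pm1\}$. Such a form determines its set up to the choice of a prescribed number of columns from $G$. Hence there are at most $3^rB$ of these sets.

Let one of them have $h$ rows and the set of columns $J$. By Observation \ref{obs:basic}(1), its jump has absolute value at most
\begin{equation}\label{eq:foreign}
 q^{O(1)}\,h^{|J|}(p-h)^{q-|J|}.
\end{equation}
Write $e(J)$ for the sum of $x_j-1$ over the heavy columns in $J$. At the event the set has weight zero, so $|J|=hk-e(J)+O(1)$. By the choice of $k$,
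\[
 \Delta-1\le e(J)\le(2\Delta-1)L+O(1)=pk-q-\Delta+O(1).
\]
There are three cases.
\begin{enumerate}
\item If $h=p-1$, the lower bound on $e(J)$ gives $|J|\le(p-1)k-\Delta+O(1)$.
\item If $h=1$, the upper bound gives $q-|J|\le(p-1)k-\Delta+O(1)$.
\item If $2\le h\le p-2$, then $|J|=hq/p+o(q)$. Since $h^h(p-h)^{p-h}<(p-1)^{p-1}$, the quantity \eqref{eq:foreign} is smaller than $H$ by a factor exponential in $q$.
\end{enumerate}
In each case \eqref{eq:foreign} is at most $q^{O(1)}2^{-\Delta}H$. The total change is therefore at most $q^{O(1)}2^{-\Delta}4^mH$. This is less than $W$, since $2^\Delta$ grows faster than any power of $q$.
\end{proof}

\subsection{The ends of the segment}

Let $e$ be the sum of $x_j-1$ over all heavy columns. The columns have total size $q+e+O(1)$, so $a_p=q+e-(p-1)k+O(1)$.

\begin{lem}\label{lem:ends}
Let $z$ be a generic system. If $z$ is close to the start of the segment, then $v(z)\le p^q\exp(-q^{1/3})$. If $z$ is close to the end, then $v(z)\ge(1-q^{-1/4})M(p,q)$.
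\end{lem}

\begin{proof}
At the start, $a_p=k-\Delta L-\Delta+O(1)$. This is below the average row size by at least $\Delta L/2$. Given a feasible tree, send each leaf to its neighbor, and send each other column to a neighbor different from row $p$. The columns sent to row $p$ have total size at most $a_p$, and each such map comes from at most $q^{O(1)}$ trees. Since $\sum b_j^2\le2q$, Hoeffding's inequality \cite{Hoeffding} bounds the number of such maps by $p^q\exp(-\Delta^2L^2/(4q))$. This proves the first claim.

At the end, every row has size $(q+e)/p+O(\Delta)$. If a set $S$ with $h$ rows and the set of columns $J$ has negative weight, it follows that
\begin{equation}\label{eq:kappa}
 \kappa(S)\le R(J),\qquad\text{where } R(J)=|p\,e(J)-he|+C_2\Delta
\end{equation}
for a constant $C_2$. Apply Lemma \ref{lem:wall} with $z'=z^\circ$. Only sets with $0<\kappa(S)\le R(J)$ contribute. By Lemma \ref{lem:max}, the jump at such a set is
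\[
 O\big(\kappa(S)\,h^{|J|}(p-h)^{q-|J|}\,q^{(p-2)/2}\big).
\]

Fix the rows of $S$, and let $J$ contain each column independently with probability $h/p$. Then $h^{|J|}(p-h)^{q-|J|}$ is $p^q$ times the probability of $J$. Once the heavy columns of $J$ are chosen, $R(J)$ is determined, and each value of $\kappa(S)$ has conditional probability $O(q^{-1/2})$. Moreover $e(J)$ has mean $he/p$ and variance $O(L\Delta^2)$, so $R(J)^2$ has mean $O(L\Delta^2)$. Summing over the $O(1)$ choices of rows, we get
\[
 M(p,q)-v(z)=O\big(p^qq^{(p-3)/2}L\Delta^2\big)=O\big(M(p,q)\,L\Delta^2/q\big).
\]
The second claim follows because $L\Delta^2/q=o(q^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Put $c_x=v_x+\frac B2\sum_\nu\omega(\theta_\nu)$. By Lemma \ref{lem:local}, this is the vertex number of systems arbitrarily close to $x$. In particular it is a multiple of $g$. By Lemmas \ref{lem:window} and \ref{lem:local}, every multiple of $g$ within $W$ of $c_x$ lies in $\V(p,q)$. By Lemma \ref{lem:events}, the number $c_x$ moves in steps smaller than $W$. So every multiple of $g$ between its first and last values lies in $\V(p,q)$, and Lemma \ref{lem:ends} locates these two values.
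\end{proof}

\subsection{Proof of Lemma \ref{lem:window}}\label{sec:window}

Say that an integer is \emph{available in type} $(h,\tau)$ if it is a sum of $O(1)$ terms $\pm v(\theta)$, where each $\theta$ is a probe of that type. The vertex numbers themselves are large: by Observation \ref{obs:basic},
\begin{equation}\label{eq:size}
 h^{hk}q^{-O(1)}\le v(\theta)\le h^{hk}q^{O(1)} .
\end{equation}
We will show that their combinations reach every smaller scale. The first step lets us pass from $h-1$ rows to $h$ rows.

\begin{lem}\label{lem:lift}
Let $2\le h\le p-1$ and $1\le t<\tau\le2p+1$. If $d$ is available in type $(h-1,\tau-t)$, then $(\tau-ht)d$ is available in type $(h,\tau)$.
\end{lem}

\begin{proof}
It is enough to treat $d=v(\theta)$ for a single probe $\theta$. Adjoin to $\theta$ a set $S$ consisting of row $h$, the columns $N_h$, and $t$ new controls of total size $a_h-b_{N_h}$. Choose the old and new controls generically subject to their two sums, without changing $v(\theta)$.

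A set of weight zero then contains all or none of the old controls, and all or none of the new ones. After complementing, we may assume that it contains none of the old ones. If it has rows $I$ and ordinary columns $J$, then $a_I-b_J$ equals $0$ or $a_h-b_{N_h}$. By linear independence, the set is empty or equal to $S$.

Moving a small amount between an old and a new control now gives probes of type $(h,\tau)$ on the two sides of this wall. Their vertex numbers differ by $\kappa(S)v(\theta)$, and $\kappa(S)=(hk+\tau)-h(k+t)=\tau-ht$.
\end{proof}

The smallest scale rests on an arithmetic fact.

\begin{obs}\label{obs:gcd}
Let $h\ge2$ and $n$ be integers. For any two consecutive values of $j$, the two numbers $(n-hj)\gcd(h-1,n-j)$ have greatest common divisor $\gcd(h,n)$.
\end{obs}

\begin{proof}
The two numbers $n-hj$ have greatest common divisor $\gcd(h,n)$. So we need only consider a prime that divides $h-1$, and hence does not divide $\gcd(h,n)$. Modulo this prime $n-hj\equiv n-j$, and this is nonzero for at least one of the two values of $j$.
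\end{proof}

\begin{lem}\label{lem:unit}
If $1\le h\le p-1$ and $2h-1\le\tau\le2p+1$, then $\gcd(h,\tau)$ is available in type $(h,\tau)$.
\end{lem}

\begin{proof}
For $h=1$, every probe has $v=1$. For $h\ge2$, induction and Lemma \ref{lem:lift} show that $(\tau-ht)\gcd(h-1,\tau-t)$ is available for $t=1$ and $t=2$. These two numbers are $O(1)$, so their greatest common divisor is available too. Now apply Observation \ref{obs:gcd}.
\end{proof}

The intermediate scales come from crossing many walls with equal jumps.

\begin{lem}\label{lem:scales}
For each $X\in[1,H]$ there is an integer $d(X)$, available in type $(p-1,2p)$, with
\[
 q^{-O(1)}X\le d(X)\le q^{O(1)}2^mX .
\]
\end{lem}

\begin{proof}
Choose $h\in\{2,\dots,p-1\}$ with $(h-1)^{(h-1)k}\le X\le h^{hk}$, and put $\tau=h+p+1$. Let $z^*$ be a system on the nodes of a probe of type $(h,\tau)$ in which every column of $N_1\cup\dots\cup N_h$ has size exactly $1$. Give the last control size $a_h-k$, and choose the other controls generically subject to balance.

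For each $k$-subset $J$ of $N_1\cup\dots\cup N_h$, let $S_J$ consist of row $h$, the last control, and $J$. As in the proof of Lemma \ref{lem:lift}, the only nonempty proper sets of weight zero in $z^*$ are the $S_J$ and their complements. The systems $z^*|S_J^c$ are therefore generic, and they agree up to relabeling. Their common vertex number $v'$ satisfies \eqref{eq:size} with $h-1$ in place of $h$, again by Observation \ref{obs:basic}. Also $\kappa(S_J)=\tau-h=p+1$.

Now give the ordinary columns their true sizes. Decrease the last control by $u\in[0,k\eta]$, and adjust the first control for balance. The system $z^*$ depends only on $h$, $k$, and the $a_i$. So we may take $\eta$ small enough, for all $h$ at once, that all sizes stay positive and every nonzero weight of $z^*$ keeps its sign.

The weight of $S_J$ is now $u+k-b_J$. As $u$ increases, each of these $\binom{hk}k$ weights passes from negative to positive, with jump $(p+1)v'$. At most $2^m$ of them change sign together, since sets with equal $b_J$ can differ only in columns of size $\gamma$. Hence for every integer $s_0$ with $1\le s_0\le\binom{hk}k$, two probes of type $(h,\tau)$ have vertex numbers differing by $(p+1)v's$ for some $s\in[s_0,s_0+2^m]$. Take
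\[
 s_0=\min\Big\{\Big\lceil\frac{X}{(h-1)^{(h-1)k}}\Big\rceil,\ \binom{hk}k\Big\}.
\]
Since $\binom{hk}k\ge q^{-O(1)}h^{hk}/(h-1)^{(h-1)k}$, this difference has the required size. Finally, apply Lemma \ref{lem:lift} with $t=1$ until the type is $(p-1,2p)$. Each application multiplies the difference by $p+1$.
\end{proof}

We can now prove Lemma \ref{lem:window}. We build numbers $d_0,\dots,d_t$, each a positive multiple of $g$ and each a combination of $O(1)$ jumps $\omega(\theta)$ with integer coefficients of size $O(q)$.

Apply Observation \ref{obs:gcd} with $h=p$, $n=q$, and $j=q-(p-1)k-\tau$ for $\tau\in\{2p,2p+1\}$. It shows that the two numbers $\lambda_\tau\gcd(p-1,\tau)$ have greatest common divisor $g$. Both are $O(q)$, and by Lemma \ref{lem:unit} both are signed sums of $O(1)$ jumps. So we may take $d_0=g$.

For $i\ge1$ put
\[
 X_i=\min\{(5/4)^{im},H\}\qquad\text{and}\qquad d_i=\lambda_{2p}\,d(X_i).
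\]
We stop at the first index $t$ with $X_t=H$. As $m$ has order $q$, we have $t=O(1)$. By Lemma \ref{lem:scales},
\[
 d_{i+1}\le q^{O(1)}(5/2)^md_i\le3^md_i
 \qquad\text{and}\qquad
 d_t\ge Hq^{-O(1)} .
\]

Let $\theta_1,\dots,\theta_r$ be the probes used in $d_0,\dots,d_t$, listed with repetition, and put $W=4^md_t/q^2$. Given a multiple of $g$ in $[-W,W]$, divide it with remainder by $d_t,d_{t-1},\dots,d_0$ in turn. This writes it as $\sum e_id_i$ with $|e_t|\le4^m/q^2+1$ and $|e_i|\le3^m$ for $i<t$. The resulting coefficient of each $\omega(\theta_\nu)$ is $O(4^m/q)$. This is at most $B/2$ because $B\ge4^m/(2\sqrt m)$, and Lemma \ref{lem:window} follows. \qed

\end{document}
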